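# Arbitrarily strong coupling does not guarantee synchronization in the Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ha and Ryoo conjectured that almost every solution of the all-to-all Kuramoto model phase-locks once the coupling κ exceeds a universal multiple of the frequency diameter D. We disprove this. For every K and all large N, there is an open set of N-oscillator systems with κ > KD that have an exponentially attracting, unlocked periodic orbit. We also prove that κ ≥ 3000 D/R₀^{3/2} forces locking, where R₀ is the initial order parameter, and that the exponent 3/2 is optimal.

## 1. Introduction

The Kuramoto model is

$$\dot\theta_j=\nu_j+\frac{\kappa}{N}\sum_{l=1}^N\sin(\theta_l-\theta_j),\qquad 1\le j\le N,\quad \kappa>0. \tag{1}$$

Put $D=\max\nu_j-\min\nu_j$, $R=|N^{-1}\sum e^{i\theta_j}|$ and $R_0=R(0)$. A solution *phase-locks* if all differences $\theta_j-\theta_l$ converge in $\mathbb R$.

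For $D=0$, this is the circle case of the alignment model of Frouvelle and Liu [FL]; see also [BCM]. There $R$ is monotone, and almost every solution aligns, for every $N$. We ask whether this survives a small spread of frequencies, uniformly in $N$. The best previous results we know are the following.

- If $\kappa>D$, a stable phase-locked state exists (Dörfler and Bullo [DB]).
- If $\kappa>1.6D/R_0^2$, the solution phase-locks. If $\kappa>1.6ND$, almost every solution phase-locks (Ha and Ryoo [HR], improving [HKR]).
- Kinetic and inertial versions also require a coupling that depends on the initial data [MP, CDHR].
- For the related Winfree model, Ryoo [R] proved almost global convergence above an $N$-independent threshold, and a pathwise bound with exponent $3/2$.

Let $\kappa_{pc}(\theta(0),\nu)$ be the infimum of the $\kappa_*$ such that the solution phase-locks for all $\kappa>\kappa_*$. On the basis of simulations, Conjecture 2.1 of [HR] asserts that $\kappa_{pc}\le KD$ for almost every $(\theta(0),\nu)$. Its weak version asks for a universal constant $K$, and its strong version for $K=1$. Both are false.

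**Theorem 1.** *For every $K>1$ there is $N_0$ with the following property. For every $N\ge N_0$ there is a nonempty open set of parameters $(\kappa,\nu)$ with $\kappa>KD$ for which (1), on the torus of phase differences, has an exponentially attracting periodic orbit. Along this orbit some phase difference is unbounded, and $R<1/K$.*

Locking therefore fails on an open set of triples $(\kappa,\nu,\theta(0))$, so excluding null sets cannot repair the conjecture. The next theorem gives what does hold.

**Theorem 2.**

(a) *If $R_0>0$ and $\kappa\ge3000\,D/R_0^{3/2}$, the solution phase-locks.*

(b) *If $\kappa>3000\,N^{3/4}D$, almost every solution phase-locks.*

(c) *There are solutions that do not phase-lock, with $R_0>0$ arbitrarily small and $\kappa\ge D/(9R_0^{3/2})$.*

Thus the optimal ratio $\kappa/D$ for almost global locking tends to infinity with $N$ and is $O(N^{3/4})$. We do not determine its growth rate, and our $N_0$ is not explicit.

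**Idea of the proof.** We reverse time and construct a totally repelling orbit. Heavy clusters follow a heteroclinic cycle through a saddle-node. They have two extremely small Floquet multipliers. We add many very light clusters, called *controllers*, and tune them so that these two multipliers and those of the controllers are the roots of $\zeta^{n+2}+e$ with $|e|>1$. The controller masses remove $n$ coefficients of the characteristic polynomial. A change of orientation along a family of cycles removes the remaining one.

This is a form of pole placement [W]. It is inspired by the principle that sinks or sources can be created where domination fails [BDP]. We use the standard local theory of unstable manifolds and nondegenerate saddle-nodes [SSTC].

## 2. Reduction to a weighted, time-reversed system

For masses $m_j>0$, consider

$$\dot\theta_j=\omega_j+\operatorname{Im}(z_j\bar Z),\qquad z_j=e^{i\theta_j},\qquad Z=\sum m_jz_j=Re^{i\phi}. \tag{2}$$

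Its Jacobian is $\operatorname{diag}(\gamma_j)-\mathcal B$, where

$$\gamma_j=\operatorname{Re}(z_j\bar Z),\qquad (\mathcal B\xi)_j=\sum_lm_l\cos(\theta_j-\theta_l)\xi_l .$$

Equilibria and periodic orbits are always understood modulo rotation. For an orbit of period $\tau$, put $\Gamma_j=\int_0^\tau\gamma_j\,dt$. Its *multipliers* are the Floquet multipliers other than the two trivial ones given by rotation and time shift. By Liouville's formula their product is

$$\exp\Big(\sum\Gamma_j-\tau\sum m_j\Big). \tag{3}$$

**Lemma 3.** *Suppose (2) has a periodic orbit with all multipliers outside the closed unit disc and all $\Gamma_j>0$. Then for all large $N$ it yields an exponentially attracting periodic orbit of (1), with $\kappa=\sum m_j$ and frequencies $-\omega_j$, suitably repeated. This orbit persists for nearby $(\kappa,\nu)$.*

*Proof.* The hypotheses are open in the masses. For large $N$ we may therefore assume $m_j=\kappa N_j/N$ with positive integers $N_j$. Place $N_j$ oscillators of frequency $-\omega_j$ at $\theta_j(-t)$. This solves (1), and the multipliers within the cluster subspace are inverted. The remaining directions are the zero-sum perturbations within each cluster $j$, which have multiplier $e^{-\Gamma_j}<1$. Hyperbolic periodic orbits persist. ∎

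Let $\Omega=\sum m_j\omega_j/\sum m_j$. The function $R^2/2-\sum m_j(\omega_j-\Omega)\theta_j$ has derivative $-\sum m_j(\dot\theta_j-\Omega)^2$ along (2). Hence a solution with bounded phase differences approaches the set of equilibria.

The construction uses constants chosen in the order $\delta,k,\varepsilon,\beta,a,\sigma,n,\lambda$. The integers $k,n$ are large and the others are small.

## 3. A family of heteroclinic cycles

### 3.1 The core

The *core* consists of the following $k+2$ oscillators.

| oscillator | mass | frequency |
|---|---|---|
| $\mathsf A_l$, $1\le l\le k$ | $1/(2k)$ | $o_l$, with $o_1=0$ |
| $\mathsf B$ | $1/4$ | $-\beta$ |
| $\mathsf C$ | $1/4+\mu$ | $8\varepsilon^3$ |

Here $0<\mu\le4\varepsilon^2$. Measure all angles from $\mathsf A_1$ and write $Z=X+iY$. Then (2) becomes

$$\dot\theta_j=\omega_j+V(\theta_j,Z),\qquad V(\theta,Z)=X\sin\theta+Y(1-\cos\theta). \tag{4}$$

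The core state is $\Theta=(y,d)$, where $y=(\theta_{\mathsf B}-\pi,\theta_{\mathsf C}-\pi)$ and $d=(\theta_{\mathsf A_l})_{l=2}^k$. Put $h=\theta_{\mathsf C}-\theta_{\mathsf B}$. Write $Z=Z_{\rm core}(\Theta)+f$, where $f$ will be the contribution of the controllers. Then

$$\dot d_l=o_l+G_l\,d_l,\qquad G_l=V(d_l,Z)/d_l .$$

The function $G_l$ is smooth and equals $X$ on the plane $\Pi=\{d=0\}$.

Until Section 5 we take $o=f=0$, so $\Pi$ is invariant. In this section we also take $\beta=0$.

### 3.2 Invariant leaves and a change of winding number

The oscillators $\mathsf A_1,\dots,\mathsf A_k,\mathsf B$ solve the same Riccati equation. They therefore move by a common automorphism of the disc, and their cross-ratios are conserved [WS, MMS].

For $s\in[0,1]$ let $c_s=\delta e^{i\pi s/2}$. Let $\vartheta_1<\dots<\vartheta_k$ be the quantiles, at levels $(l-\frac12)/k$, of the density

$$\frac1{2\pi}\big(1+2\operatorname{Re}(c_se^{-2i\vartheta})\big)\quad\text{on }(-\pi,\pi).$$

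Let $\mathcal L_s$ be the set of configurations in which $(z_{\mathsf A_1},\dots,z_{\mathsf A_k},z_{\mathsf B})$ is the image of $(e^{i\vartheta_1},\dots,e^{i\vartheta_k},-1)$ under a disc automorphism. This set is invariant, and its closure contains $\Pi$. Put

$$\hat d_l(s)=\tan(\vartheta_l/2)-\tan(\vartheta_1/2)>0 .$$

We need two facts.

**(L1)** A configuration in $\overline{\mathcal L_s}\setminus\mathcal L_s$ with $R<1/8$ lies in $\Pi$. Indeed, a degenerating sequence of automorphisms collapses all but at most one of the $k+1$ points. Unless the exceptional point is $\mathsf B$, we have $R\ge\frac12-\frac1k-\mu$.

**(L2)** Suppose $d\to0$ while $\mathsf B$ stays away from $\mathsf A_1$. Then the limiting cross-ratios determine, and are determined by, the limiting ratios $d_l/d_2$. On $\mathcal L_s$ these ratios are $\hat d_l/\hat d_2$.

Let $Z_2=\sum m_jz_j^2$.

**Lemma 4.** *There are $\delta$, $k$, $c_0>0$ and loops $F_0,F_1:S^1\to\{|F|\ge2c_0\}$, whose winding numbers have different parity, with the following property. For small $\varepsilon$ and $s\in\{0,1\}$,*

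$$\big|\bar z_{\mathsf B}^2Z_2-F_s(-\bar z_{\mathsf B}z_{\mathsf C})\big|\le c_0/2\qquad\text{on }\overline{\mathcal L_s}\cap\{R<8\varepsilon^2\}.$$

*Proof.* Take $k\ge\delta^{-2}$ and $\varepsilon\le\delta$. By continuity it suffices to work on $\mathcal L_s$. Rotate so that $z_{\mathsf B}=-1$, and write $z=z_{\mathsf C}$. The automorphism $M(u)=w+M_1u+M_2u^2+\cdots$ then fixes $-1$, so

$$M_1=(1-|w|^2)\frac{1+w}{1+\bar w},\qquad |M_2|\le1.$$

Let $a_r=k^{-1}\sum_l z_{\mathsf A_l}^r$. Since $M^r$ has total variation $2\pi r$ on the circle,

$$a_1=w+c_sM_2+O(1/k),\qquad a_2=w^2+c_s(2wM_2+M_1^2)+O(1/k).$$

Thus $a_2=a_1^2+c_sM_1^2+O(\delta^2)$. The bound on $R$ gives $a_1=(1-z)/2+O(\delta^2)$. Consequently $Z_2=F_s(z)+O(\delta^2)$, where

$$F_s(z)=\frac z4\big(3\operatorname{Re}z-1+2c_s\varphi(z)\big),\qquad \varphi(z)=\bar z\,M_1^2\big|_{w=(1-z)/2}.$$

The zeros of $3\operatorname{Re}z-1$ are $z_\pm=(1\pm i\sqrt8)/3$. At these points $M_1=-\frac23z_\pm^2$, so

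$$\varphi(z_\pm)=\tfrac49z_\pm^3=-\tfrac4{243}\big(23\pm10\sqrt2\,i\big).$$

The two numbers $\operatorname{Im}(c_s\varphi(z_\pm))$ have opposite signs for $s=0$ and the same sign for $s=1$. Hence, for small $\delta$, both loops satisfy $|F_s|\ge c\delta$ with an absolute constant $c$. The loop $\bar zF_0$ has winding number $\pm1$, and $\bar zF_1$ has winding number $0$. Take $c_0=c\delta/2$ with $\delta$ small. ∎

### 3.3 The cycles

**Proposition 5.** *For small $\varepsilon$ there is a value $\mu=\mu_*\sim3\varepsilon^2$ for which the following hold.*

(a) *There are equilibria $P,Q\in\Pi$ with $X(P)\sim-2\varepsilon^2$ and $X(Q)\sim\varepsilon^2$. The point $P$ is a nondegenerate saddle-node whose nonzero eigenvalues are negative. It is generically unfolded by $\mu$ and disappears when $\mu$ decreases. The point $Q$ is a sink in $\Pi$, and its remaining eigenvalue $X(Q)$ is semisimple of multiplicity $k-1$.*

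(b) *The outgoing separatrix of $P$ lies in $\Pi$, has $h=O(\varepsilon)$, and converges to $Q$.*

(c) *For each $s$, consider the orbit leaving $Q$ with $d(t)\sim e^{X(Q)t}\hat d(s)$ as $t\to-\infty$. It converges to $P$ along the centre direction, and $h$ changes by $2\pi+O(\varepsilon)$ along it.*

(d) *The resulting cycle lies in $\overline{\mathcal L_s}\cap\{R<8\varepsilon^2\}$.*

*Proof. Step 1: rescaling.* Near $\Theta=0$ use the coordinates $(h,d,Y)$. From (4),

$$\dot h=8\varepsilon^3-X(\sin y_{\mathsf C}-\sin y_{\mathsf B})+Y(\cos y_{\mathsf C}-\cos y_{\mathsf B}),$$

$$\dot Y=\sum m_j\cos\theta_j\,(\omega_j+X\sin\theta_j)+Y\Big(X-\sum m_j\cos^2\theta_j\Big).$$

Put $h=4\varepsilon H$, $d=2\varepsilon\Delta$, $Y=\varepsilon\hat Y$ and $\mu=\varepsilon^2\hat\mu$, and use the time $\varepsilon^2t$. We obtain

$$(H,\Delta)'=\mathcal F,\qquad \hat Y'=-\varepsilon^{-2}\hat Y+\mathcal G, \tag{5}$$

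with $\mathcal F,\mathcal G$ smooth up to $\varepsilon=0$. At $\varepsilon=\hat Y=0$ the first equation is

$$H'=2-\hat XH,\qquad \Delta'=\hat X\Delta,\qquad \hat X=H^2-\hat\mu-\operatorname{Var}\Delta. \tag{6}$$

Here $\hat X=\lim X/\varepsilon^2$, and $\operatorname{Var}\Delta$ is the variance of $(0,\Delta_2,\dots,\Delta_k)$.

For $\hat\mu=3$ and $\Delta=0$, we have $H'=(2-H)(1+H)^2$. Solve $\hat Y=\varepsilon^2\mathcal G$ by the implicit function theorem and continue the double root $H=-1$ and the simple root $H=2$. This gives $\mu_*$, $P$ and $Q$. At these points (5) has one eigenvalue $-\varepsilon^{-2}+O(1)$, and the others converge to those of (6). This proves (a).

There are affine coordinates $(x,x_\perp)$ centred at $P$ that diagonalize the linear part and tend to $(H+1;\Delta,\hat Y)$ as $\varepsilon\to0$. The singular term in (5) is linear. Therefore, uniformly in $\varepsilon$,

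$$x'=(3+o(1))x^2+O(|x||x_\perp|+|x_\perp|^2+|x|^3),\qquad |x_\perp|'\le-|x_\perp|+O(x^2+|x_\perp|^2).$$

So there is a forward invariant sector

$$\Sigma=\{-x_1<x<0,\ |x_\perp|<c_1|x|\},$$

with $x_1,c_1$ independent of $\varepsilon$. Its orbits converge to $P$ along the centre direction.

*Step 2: the set $\overline{\mathcal L_s}\cap\{R<8\varepsilon^2\}$ is forward invariant.* Let $S^2=\sum m_j\sin^2(\theta_j-\phi)$. By Cauchy–Schwarz, $\dot R\le S(8\varepsilon^3-RS)$. It suffices to show that $S\ge2\varepsilon$ when $R=8\varepsilon^2$.

If not, all oscillators are close to $\phi$ or $\phi+\pi$. By compactness and (L1), the $\mathsf A_l$ are close to one of these points and $\mathsf B,\mathsf C$ are close to the other. Since $1-|\cos|\le\sin^2$, we get $R\le\mu+S^2<8\varepsilon^2$, a contradiction.

*Step 3: equilibria.* An equilibrium has $R\ne0$, because the frequencies are not all equal. So $\mathsf A_1,\dots,\mathsf A_k,\mathsf B$ occupy at most two positions. By (L1), equilibria in the set of Step 2 lie in $\Pi$.

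On $\Pi$, the bound $R<8\varepsilon^2$ forces $y=O(\varepsilon)$ modulo $2\pi$. By Step 1, the only equilibria in this set are $P$ and $Q$. The outgoing separatrix of $P$ lies in $\Pi$ and has bounded phase differences, so it converges to $Q$. This proves (b).

*Step 4: the long connection.* By (L2), the orbit in (c) lies in $\mathcal L_s$, so Step 2 applies to it. It starts with $h\sim8\varepsilon$, and $h$ stays positive because $\dot h>0$ at $h=0$.

Suppose $h$ never reached $2\pi-8\varepsilon$. Then all phase differences would be bounded, and Step 3 would force convergence to $Q$. This is impossible, since $d\ne0$ and $|d|$ increases near $Q$.

So the orbit reaches $H=-2$, after subtracting $2\pi$ from $h$. At that time the bound on $R$ gives $|k^{-1}\sum z_{\mathsf A_l}|\ge1-O(\varepsilon^2)$, hence $\Delta=O(1)$. It also gives $\hat Y=O(\varepsilon)$ at all times. The orbit therefore follows (6) on bounded intervals of rescaled time.

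For (6) with $\hat\mu=3$, the region $H<-1$ is forward invariant. The function $\hat X^2/4-2H$ is proper on its closure, and has derivative $-(H')^2-\hat X^2\operatorname{Var}\Delta$. Thus every orbit in this region tends to $(-1,0)$.

Along such an orbit $\Delta$ decays exponentially. On the other hand, $H'\le(2-H)(1+H)^2$ shows that $|H+1|$ decays no faster than $1/t$. So the orbit enters the open sector $\Sigma$. By compactness, the same holds for the true orbit when $\varepsilon$ is small, uniformly in $s$. This proves (c) and (d). ∎

## 4. Slow passage through the saddle-node

For small $\beta>0$ the saddle-node persists at some $\mu_*(\beta)$. Both connections persist too, because entering $\Sigma$ and entering the planar basin of $Q$ are open conditions. At $\mu=\mu_*(\beta)$ put

$$p=-X(P),\qquad q=X(Q).$$

Both equilibria have $Y=-\Omega$, with $\Omega\approx2\varepsilon^3$. Hence $R_P^2=p^2+\Omega^2$, $R_Q^2=q^2+\Omega^2$, and $p/q\approx2$.

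Now set $\mu=\mu_*(\beta)-\lambda$ with $\lambda>0$, and keep the name $Q$ for the continued equilibrium. Let $\bar\Theta=(\bar y,\bar d)$ be the orbit leaving $Q$ with $\bar d\sim e^{X(Q)t}\hat d(s)$.

From now on, $o(\cdot)$ refers to $\lambda\to0$. The letters $c,C$ denote positive constants independent of $\lambda$. All estimates are uniform in $s$.

### 4.1 The passage time

In a small fixed neighbourhood $\mathcal U$ of $P$, the cone $|\dot x_\perp|\le\dot x$ is invariant under the variational flow. The velocity of $\bar\Theta$ enters this cone by a fixed time $t_0$. There is no equilibrium in $\mathcal U$, so $\bar x$ increases until it reaches a fixed small value $x_0>0$. This happens at a time $T\to\infty$.

The speed in $\mathcal U$ is bounded below away from $P$. So for each neighbourhood of $P$, the orbit stays in it throughout $[0,T]$, except for bounded intervals at the two ends. The exit point converges to the outgoing separatrix. In particular, $|\bar d(t)|\le Ce^{-ct}$ on $[0,T]$.

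On $[t_0,T]$ we have

$$|\ddot{\bar x}|\le C(|\bar\Theta-P|+\lambda)\,\dot{\bar x}. \tag{7}$$

Put $t_*=3T/4$. On $[T/4,t_*]$ it follows that

$$\dot{\bar x}\to0,\qquad \dot{\bar x}=e^{o(T)},\qquad \ddot{\bar x}/\dot{\bar x}\to0 .$$

Let $\hat y$ be the solution in $\Pi$ with $\hat y(t_*)=\bar y(t_*)$. It is exponentially close to $\bar y$ on $[t_*,T]$, and

$$|\hat y(t)-Q|\le Ce^{-c(t-T)}\qquad(t\ge T). \tag{8}$$

### 4.2 Logarithmic coordinates

Put $u_l=\log d_l$, so that $\dot u_l=o_le^{-u_l}+G_l$. For $o=0$, the vector field has bounded derivatives in $(y,u)$. Its limiting Jacobians at $P$ and $Q$ are block triangular, with the planar Jacobian and a zero block on the diagonal. Their spectra lie in $\{\operatorname{Re}\le0\}$.

The reference orbits lie near $P$ or $Q$ outside a bounded number of bounded time intervals. We conclude:

**(T)** *In the coordinates $(y,u)$, the forward variational flow has norm at most $e^{o(T)}$ on intervals of length $O(T)$. This holds along $\bar\Theta$ for $t\le T$, and along $\hat y$ (with $d=0$) for $t\ge t_*$.*

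By Duhamel's formula and the usual bootstrap, exponentially small perturbations of the data or of the equation cause exponentially small deviations.

### 4.3 The variational equation near $P$

Let $J$ be the Jacobian along $\bar\Theta$ in the coordinates $(y,d)$. Consider $\dot\xi=J\xi+F$, where $F$ is the change of the vector field caused by a forcing $\delta f(t)$. On $[t_0,T]$ write

$$\xi=\alpha\dot{\bar\Theta}+\xi^\perp,\qquad dx(\xi^\perp)=0,\qquad u^\perp=\delta u-\alpha\dot{\bar u}.$$

Differentiation gives

$$\dot\alpha\,\dot{\bar x}=dx(J\xi^\perp+F),\qquad \dot\xi^\perp=J\xi^\perp+F-\dot\alpha\dot{\bar\Theta},\qquad \dot u^\perp=-\dot\alpha\dot{\bar u}+O(|\xi^\perp|+|\delta f|). \tag{9}$$

Here $dx(J\xi^\perp)=O(|\bar\Theta-P|+\lambda)|\xi^\perp|$ and $|\dot{\bar\Theta}|\le C\dot{\bar x}$. If $\mathcal U$ is small, then in the norm of the coordinates $(x,x_\perp)$,

$$\tfrac d{dt}|\xi^\perp|\le-2c|\xi^\perp|+C|\delta f|,\qquad |\ddot{\bar x}|\le c\,\dot{\bar x}. \tag{10}$$

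When $\delta f=0$, it follows that $\xi^\perp$, $\dot\alpha$ and $\dot u^\perp$ decay exponentially, uniformly for small $\beta$ and $\lambda$.

Taking $\xi=\partial_s\bar\Theta$ shows that $\partial_sT=-\alpha(T)$ is bounded. We may therefore use a single value of $T$ for all $s$.

For $v\in\mathbb R^{k-1}$ let $\xi_v=\sum v_l\hat d_l\,\partial\bar\Theta/\partial\hat d_l$. This is the variational solution with $(\delta y,\delta u)=(0,v)+O(e^{ct})$ as $t\to-\infty$. Let $\mathcal Nv$ be its value of $u^\perp(t_*)$. The matrix $\mathcal N$ is uniformly bounded. Writing $\mathbf 1=(1,\dots,1)$, we have $\mathcal N\mathbf 1=0$, because $\xi_{\mathbf 1}=\dot{\bar\Theta}/X(Q)$.

**Lemma 6.** *As $(\beta,\lambda)\to0$, the increments $[\bar u_l-\bar u_2]_{-\infty}^{t_*}$ tend to $0$, and the map induced by $\mathcal N$ on $\mathbb R^{k-1}/\mathbb R\mathbf 1$ tends to the identity.*

*Proof.* The increment is $\int_{-\infty}^{t_*}(G_l-G_2)\,dt$. Since $G_l=G_2$ on $\Pi$, the integrand and its derivatives in $\hat d$ are $O(e^{-c|t|})$. At $\beta=\lambda=0$, the integral over $\mathbb R$ vanishes for all $\hat d$ near $\hat d(s)$, by (L2). Apply dominated convergence to the integral and to its derivatives. The correction $\alpha(\dot{\bar u}_l-\dot{\bar u}_2)(t_*)$ is exponentially small. ∎

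For small $\beta$ we therefore have $\mathbb R^{k-1}=\mathbb R\mathbf 1\oplus\operatorname{ran}\mathcal N$, and $\mathcal N$ has a uniformly bounded inverse on its range. The covector $\pi_*$ defined by $\pi_*\mathcal N=0$ and $\pi_*\mathbf 1=1$ is uniformly bounded.

**Lemma 7.** *Suppose $\xi(T/4)=0$ and $|\delta f(t)|\le Ce^{-c|t-t'|}$, where $t'\in[0.4T,0.6T]$. Then $\xi^\perp(t_*)$ is exponentially small, and*

$$u^\perp(t_*)=\frac{p}{\dot{\bar x}(t')}\Big[\mathbf 1\int_{T/4}^{t_*}dx(F)\,dt+o(1)\Big].$$

*Proof.* By (10), $|\xi^\perp|\le Ce^{-c|t-t'|}$. On $[T/4,t_*]$ we have $dx(J\xi^\perp)=o(1)|\xi^\perp|$ and $\dot{\bar u}=-p\mathbf 1+o(1)$. By (7), $\dot{\bar x}(t)/\dot{\bar x}(t')=e^{o(1)|t-t'|}$. Integrate (9), using $\dot{\bar x}(t')\to0$ to absorb the last term. ∎

We also need the effect of one particular forcing. Since $V$ is linear in $Z$ and $P$ is an equilibrium, the forcing $\delta f=Z_P$ produces $F=-(\omega_{\mathsf B},\omega_{\mathsf C},0)$ at $P$. Put

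$$c_*=dx(\omega_{\mathsf B},\omega_{\mathsf C},0).$$

For $\beta=0$, the vector $(\omega_{\mathsf B},\omega_{\mathsf C},0)$ has $dH=2\varepsilon^2$, $d\Delta=0$ and $d\hat Y=O(\varepsilon^2)$. So $c_*>0$ for small $\varepsilon$ and $\beta$.

## 5. Periodic orbits with controllers

Fix a compact interval $\mathcal I\subset(\Omega+R_Q,\Omega+R_P)$. For $\omega\in\mathcal I$ put

$$\gamma_*(\omega)=\sqrt{R_P^2-(\omega-\Omega)^2},\qquad \varpi(\omega)=\sqrt{(\omega-\Omega)^2-R_Q^2}.$$

In the constant field $Z_Q$, an oscillator of frequency $\omega$ rotates with mean speed $\varpi(\omega)$. In the constant field $Z_P$ it solves

$$\dot\psi=\omega-\Omega+R_P\sin(\psi-\phi_P). \tag{11}$$

This equation has a repelling and an attracting point, with exponents $\pm\gamma_*(\omega)$. The points $\phi_P\pm\pi/2$ lie on the two different arcs joining them.

Choose $a>0$ smaller than one tenth of each of $p$, $\min_{\mathcal I}\gamma_*$, and the decay rate at the planar sink $Q$ in (8). For small $\sigma>0$ put

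$$\rho=e^{\sigma T},\qquad T_1=\frac{pT}{2q},\qquad T_2=T+T_1+\frac{2\sigma T}{q},\qquad \tau=T_1+T_2\le4T.$$

Call a quantity *negligible* if it is $O(e^{-c'T})$ for some $c'>0$ independent of $n$ and of all sufficiently small $\sigma$. The implied constant may depend on $n$ and $\sigma$.

We add $n$ controllers with phases $\psi_j$. Controller $j$ has a fixed sign $\iota_j=\pm1$ and three parameters:

$$\omega_j\in\mathcal I,\qquad t_j\in[0.4T,0.6T],\qquad m_j\in[e^{-T},e^{-aT}].$$

We impose $\psi_j(t_j)=\phi_P+\iota_j\pi/2$. Thus the controller passes from the repelling to the attracting point around time $t_j$.

### 5.1 Closing the core orbit

Let $\mathcal K$ be the convex set of tuples $(y_0,o,f,\tilde d)$, with $f$ continuous on $[-T_1,T_2]$ and $\tilde d$ continuous on $[t_*,T_2]$, such that

$$|y_0-Q|\le e^{-aT/2},\qquad |o|\le e^{-7pT/8},\qquad \|f\|_\infty\le ne^{-aT},\qquad \|\tilde d\|_\infty\le e^{-aT}.$$

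We define a map $\Phi$ on $\mathcal K$ in four steps.

**(i)** Solve the core equations on $[-T_1,t_*]$ with inputs $o$ and $f$, starting from $(y_0,\bar d(-T_1))$. On this interval $\bar d_l\ge e^{-3pT/4+o(T)}$, so $o_le^{-u_l}$ is negligible. By (T), the solution is negligibly close to $\bar\Theta$ in the coordinates $(y,u)$.

**(ii)** Continue $y$ on $[t_*,T_2]$, with $d$ replaced by $\tilde d$. It is negligibly close to $\hat y$. Since $Q$ is a planar sink, $|y(T_2)-Q|\le Ce^{-aT}$ modulo $2\pi$. Let $y(T_2)$ be the new $y_0$.

**(iii)** On $[t_*,T_2]$ put $I_l(t)=\exp\int_{t_*}^tG_l(y,\tilde d,f)$ and

$$\Lambda_l=\frac{d_l(t_*)I_l(T_2)}{d_l(-T_1)}=e^{2\sigma T+o(T)},\qquad \chi_l(t)=1-\Big(1-\frac1{\Lambda_l}\Big)\frac{\int_{t_*}^tI_l^{-1}}{\int_{t_*}^{T_2}I_l^{-1}}.$$

The asymptotic formula holds because $G_l\approx-p$ on $[0,T]$ and $G_l\approx q$ outside it. Define the new $\tilde d$ and $o$ by

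$$\tilde d_l=d_l(t_*)I_l\chi_l,\qquad o_l=-\frac{(1-1/\Lambda_l)\,d_l(t_*)}{\int_{t_*}^{T_2}I_l^{-1}}.$$

This $\tilde d_l$ solves $\dot d_l=o_l+G_ld_l$ and ends at the value $d_l(-T_1)$. Moreover,

$$0<\tilde d_l\le e^{-pT/2+2\sigma T+o(T)},\qquad |o_l|=e^{-pT+o(T)}.$$

**(iv)** Solve (4) for each $\psi_j$, forward and backward from $t_j$, in the field $Z$ of steps (i) and (ii). Let $\sum m_je^{i\psi_j}$ be the new $f$.

The map $\Phi$ sends $\mathcal K$ into itself. It is jointly continuous in its argument and the parameters, and it is compact by Arzelà–Ascoli. A fixed point is an exact solution of (2) on $[-T_1,T_2]$ whose core returns to its initial state, with $h$ increased by $2\pi$.

**Lemma 8.** *For small $\sigma$, every fixed point has $\Gamma_{\mathsf A_l}=2\sigma T+o(T)$ and $\Gamma_{\mathsf B},\Gamma_{\mathsf C}>0$.*

*Proof.* Up to $o(T)$, the orbit spends time $T$ near $P$ and time $(p+2\sigma)T/q$ near $Q$. This gives the first claim.

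At an equilibrium, $\gamma_j^2=R^2-(\omega_j-\Omega)^2$. For $j=\mathsf B,\mathsf C$ put $\upsilon_j=(\omega_j-\Omega)^2-\Omega^2$. Both numbers are positive; for $\mathsf B$ this uses $\beta>0$. Then

$$\Gamma_j/T\to p\sqrt{1-\upsilon_j/p^2}-(p+2\sigma)\sqrt{1-\upsilon_j/q^2}.$$

Since $p>q$, the limit is positive for small $\sigma$. ∎

Put

$$\Lambda=\operatorname{diag}(\Lambda_l),\qquad L=\Lambda/\Lambda_2,\qquad \ell=\pi_*L^{-1}\mathbf 1 .$$

Up to a negligible error, $\log(\Lambda_l/\Lambda_2)$ is the increment in Lemma 6. So for small $\beta$, the matrix $L$ is close to the identity and $\frac12\le\ell\le2$.

### 5.2 Imposing further equations

We use the following triangular form of the Poincaré–Miranda theorem.

**Lemma 9.** *Let $\mathcal K$ be a nonempty closed bounded convex subset of a Banach space, and let $\mathcal D\subset\mathbb R^m$ be a compact box. Let $\Phi:\mathcal K\times\mathcal D\to\mathcal K$ be continuous and compact, and put $\mathcal S_0=\{(\mathsf x,\mathsf p):\Phi(\mathsf x,\mathsf p)=\mathsf x\}$.*

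*For $r=1,\dots,m$, suppose $\Psi_r$ is continuous on $\mathcal S_{r-1}$, negative where $\mathsf p_r$ is at its lower endpoint, and positive where $\mathsf p_r$ is at its upper endpoint. Put $\mathcal S_r=\mathcal S_{r-1}\cap\{\Psi_r=0\}$. Then $\mathcal S_m\ne\emptyset$.*

*Proof.* Extend each $\Psi_r$ by Tietze's theorem. By Schauder's theorem, the map $(\mathsf x,\mathsf p)\mapsto(\Phi,\operatorname{proj}_{\mathcal D}(\mathsf p-\Psi))$ has a fixed point, which lies in $\mathcal S_0$. If it lies in $\mathcal S_{r-1}$, the sign conditions exclude both endpoints for $\mathsf p_r$. Hence $\Psi_r=0$ there. ∎

We impose five groups of equations, (I)–(V). For each group we check the sign conditions assuming the earlier groups hold.

**(I) The controllers close up.** By comparison with the constant fields $Z_P$ and $Z_Q$,

$$\psi_j(T_2)-\psi_j(-T_1)=\varpi(\omega_j)(\tau-T)+o(T).$$

Require this to equal a fixed multiple of $2\pi$ nearest to $\varpi(\omega^\circ)(\tau-T)$, where $\omega^\circ$ is the midpoint of $\mathcal I$. Since $\varpi$ is increasing, the sign condition holds in the variable $\omega_j$. The full solution is now $\tau$-periodic.

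Put $E_j(t)=\exp\int_0^t\gamma_j$. On $[T-\tau,0]$ we have

$$\ddot\psi_j=\gamma_j\dot\psi_j+O(|\dot Z|),\qquad \int_{T-\tau}^0|\dot Z|\,dt\le C.$$

Also $\dot\psi_j\asymp1$ there, outside bounded intervals at the ends. Hence

$$E_j\asymp1\quad\text{on }[T-\tau,0]. \tag{12}$$

On $[0,T]$, comparison with (11) shows that $\psi_j$ is near the repelling point before $t_j$ and near the attracting point after $t_j$. The only exceptions are bounded intervals around $0$, $t_j$ and $T$. Therefore

$$\log E_j(t_j)=\gamma_*(\omega_j)t_j+o(T),\qquad \Gamma_j=\gamma_*(\omega_j)(2t_j-T)+o(T). \tag{13}$$

**(II) We require $\Gamma_j=\log(j\rho)$.** For small $\sigma$, (13) gives the sign condition in the variable $t_j$. The description of $\psi_j$ then yields

$$c\,e^{c\min(t,T-t)}\le E_j(t)\le CE_j(t_j)e^{-c|t-t_j|}\quad\text{on }[0,T], \tag{14}$$

$$c\le E_j(t)\le CE_j(t_*)\quad\text{on }[t_*-\tau,T-\tau]. \tag{15}$$

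**(III) The gains are prescribed.** For $g\in\mathbb R^n$ let

$$\mathcal P_g(z)=\Big(1-\sum_{j=1}^n\frac{g_j}{z-j}\Big)\prod_{j=1}^n(z-j).$$

The map $g\mapsto\mathcal P_g$ is an affine bijection onto the real monic polynomials of degree $n$. We have $\mathcal P_{g^*}(z)=z^n$ for

$$g_j^*=-j^n\Big/\prod_{l\ne j}(j-l)\ne0 .$$

Treat $g$ as a further parameter, in a small box centred at $g^*$ on which no coordinate vanishes. Take $\iota_j=-\operatorname{sign}g_j^*$, and define

$$r_j=-\frac{\dot\psi_j(-T_1)}{qE_j(-T_1)},\qquad w_j=\frac{2pc_*\gamma_*(\omega_j)\,m_jE_j(t_j)}{R_P^2\,(\omega_j-\Omega+\iota_jR_P)\,\dot{\bar x}(t_j)},\qquad \hat g_j=\frac{\Lambda_2w_jr_j}{\rho\,\ell}.$$

We require $\hat g_j=g_j$. By (12), $-r_j\asymp1$, so $\hat g_j$ has the sign of $g_j$. By (13),

$$|\hat g_j|=m_j\exp\big(\gamma_*(\omega_j)t_j+\sigma T+o(T)\big).$$

This tends to $0$ at $m_j=e^{-T}$ and to $\infty$ at $m_j=e^{-aT}$. So $|\hat g_j|-|g_j|$ satisfies the sign condition in the variable $m_j$. Once (III) holds,

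$$m_jE_j(t_j)=e^{-\sigma T+o(T)}\le1,\qquad \Lambda_2w_j=O(\rho). \tag{16}$$

## 6. The multipliers

**Proposition 10.** *Assume (I)–(III). In suitable coordinates $(b,v,\eta)\in\mathbb R\times\mathbb R^{k-1}\times\mathbb R^n$, the derivative of the return map to $\{x=x(t_*)\}$ differs by a negligible matrix from*

$$b^+=0,\qquad \eta_j^+=j\rho\,(\eta_j+\mathcal R_jv),\qquad v^+=\Lambda\Big[\mathcal Nv+\sum_jw_j(\mathbf 1+o(1))(\eta_j+\mathcal R_jv)\Big].$$

*Here the $\mathcal R_j$ are bounded covectors with $\mathcal R_j\mathbf 1=r_j+o(1)$.*

*Proof.* Work on $[t_*-\tau,t_*]$ and write $\delta\psi_j=E_j\eta_j$. The core variation is forced by $\delta f$, and

$$\delta f=\sum_j i\,m_jE_je^{i\psi_j}\eta_j,\qquad \dot\eta_j=E_j^{-1}V(\psi_j,\delta Z). \tag{17}$$

By (12) and (14)–(16), both $m_jE_j$ and $E_j^{-1}$ are bounded throughout. Before time $T/4$, the coefficient $m_jE_j$ is negligible. After time $T/4$, the coefficient $E_j^{-1}$ is negligible.

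We discard negligible coefficients, and replace the core orbit by the reference orbits where they are negligibly close. The resulting systems are block triangular. By (T) and Stage 1 below, their propagators are bounded by $e^{2\sigma T+o(T)}$. For small $\sigma$, Duhamel's formula therefore shows that the total error is negligible.

On the section use the coordinates $(b,v,\eta)$, where $v=\Lambda\,\delta u$ and $b$ is the coordinate along the stable eigenvector of $P$ in $\Pi$. First take $b=0$, so that the initial $\delta y$ is negligible.

*Stage 1: the interval $[t_*-\tau,-T_1]$.* This is a translate of $[t_*,T_2]$, where $d$ is negligible and $o_l/d_l=\dot\chi_l/\chi_l$. Up to negligible terms, $\delta y$ solves the planar variational equation and

$$\delta\dot u_l=-(\dot\chi_l/\chi_l)\,\delta u_l+O(|\delta y|).$$

The function $\chi_l$ decreases from $1$ to $1/\Lambda_l$. So at time $-T_1$ we have $(\delta y,\delta u)=(0,v)$, and $\eta$ is unchanged.

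*Stage 2: the interval $[-T_1,T/4]$.* The core variation is $\xi_v$. The variable $\eta_j$ increases by

$$\mathcal R_jv=\int_{-T_1}^{T/4}E_j^{-1}\,V(\psi_j,DZ_{\rm core}\,\xi_v)\,dt .$$

By (12) and (14), the integrand is $O(e^{-c|t|}|v|)$, so $\mathcal R_j$ is bounded.

The velocity of the orbit solves the variational equation exactly. Its core part is negligibly close to $X(Q)\xi_{\mathbf 1}$, and it has $\eta_j=\dot\psi_j/E_j$. Thus, up to a negligible error,

$$X(Q)\,\mathcal R_j\mathbf 1=\big[\dot\psi_j/E_j\big]_{-T_1}^{T/4}.$$

The upper boundary term is negligible, so $\mathcal R_j\mathbf 1=r_j+o(1)$.

*Stage 3: the interval $[T/4,t_*]$.* Now $\eta$ is constant. The homogeneous part of the core variation contributes $\mathcal Nv$ to $u^\perp(t_*)$.

Let $\psi^0$ solve (11) with $\omega=\omega_j$ and $\psi^0(0)=\psi_j(t_j)$. Locally uniformly in $t$,

$$\psi_j(t_j+t)=\psi^0(t)+o(1),\qquad \frac{E_j(t_j+t)}{E_j(t_j)}=\frac{\dot\psi^0(t)}{\dot\psi^0(0)}+o(1).$$

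The tails are controlled by (14). Hence

$$\int_{T/4}^{t_*}\frac{iE_je^{i\psi_j}}{E_j(t_j)}\,dt=\frac{[e^{i\psi^0}]_{-\infty}^{\infty}}{\dot\psi^0(0)}+o(1)=\frac{-2\gamma_*(\omega_j)\,Z_P}{R_P^2(\omega_j-\Omega+\iota_jR_P)}+o(1).$$

By Lemma 7 and the definition of $c_*$, controller $j$ contributes $w_j(\mathbf 1+o(1))(\eta_j+\mathcal R_jv)$ to $u^\perp(t_*)$.

*Return to the section.* Project along the flow, which subtracts $\alpha$ times the velocity. Errors remain negligible, because $1/\dot x(t_*)=e^{o(T)}$. The projection replaces $\delta u$ by $u^\perp$ and changes $\eta$ negligibly. Since $\xi^\perp(t_*)$ is negligible, so is $b^+$. Identifying time $t_*$ with time $t_*-\tau$ multiplies $\eta_j$ by $e^{\Gamma_j}=j\rho$. This gives the stated formulas for $b=0$.

Finally, the input $b=1$ produces outputs of size at most $e^{4\sigma T+o(T)}$, and by (10) its $b^+$ is again negligible. So the whole $b$-row is $O(e^{-c'T})$. Rescaling the coordinate $b$ by $e^{c'T/2}$ makes both this row and the $b$-column negligible. ∎

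**Corollary 11.** *Assume (I)–(III). There are $n+2$ multipliers $\zeta_1,\dots,\zeta_{n+2}$ of size $O(\rho)$, and coefficientwise*

$$\prod_{r=1}^{n+2}(z-\zeta_r/\rho)=z^2\mathcal P_g(z)+o(1).$$

*The other $k-2$ multipliers satisfy $|\zeta|/\rho\to\infty$ and $|\zeta|\le C\Lambda_2$.*

*Proof.* Let $\mathcal M$ be the derivative of the return map. Its norm is $O(\Lambda_2)$. In $zI-\mathcal M/\rho$, multiply the $v$-rows by $L^{-1}$, and split rows and columns according to $\mathbb R\mathbf 1\oplus\operatorname{ran}\mathcal N$.

Divide the $k-2$ rows belonging to $\operatorname{ran}\mathcal N$ by $\Lambda_2/\rho$, which tends to infinity. By (16) all entries are now bounded, and those rows equal $-\mathcal N+o(1)$.

Up to a nonzero factor independent of $z$ and an error $o(1)$, the determinant is therefore $z$ times that of the system obtained by setting $v=v_0\mathbf 1$. The rows of that system are

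$$z\ell v_0-\sum_j\frac{\Lambda_2w_j}{\rho}(\eta_j+r_jv_0),\qquad (z-j)\eta_j-jr_jv_0 .$$

Eliminating $\eta$ shows that its determinant is $\ell z\mathcal P_{\hat g}(z)$, and $\hat g=g$. The claims follow from Rouché's theorem. ∎

**Lemma 12.** *Assume (I)–(III). For $s\in\{0,1\}$, the real number $\sum_r\zeta_r^{-1}$ is nonzero and has sign $(-1)^{\operatorname{wind}F_s}$.*

*Proof.* For small $\beta$ and $\lambda$, the core orbit is close to the cycle of Proposition 5, and the total mass of the controllers is negligible. By Lemma 4, $|Z_2|\ge c_0$ along the orbit. Since $h$ increases by $2\pi$, the loop $\bar z_{\mathsf B}^2Z_2$ has the winding number of $F_s$.

The operator $\mathcal B$ is self-adjoint for the inner product $\sum m_j\xi_j\xi'_j$. Its top eigenvalue is $\lambda_1=(\sum m_j+|Z_2|)/2$, and the rest of its spectrum is at most $\lambda_1-c_0$. Its unit top eigenvector $\mathbf e$ is proportional to

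$$\big(\cos(\theta_j-\tfrac12\arg Z_2)\big)_j .$$

After one period, $\mathbf e$ returns multiplied by $(-1)^{\operatorname{wind}F_s}$.

All $\gamma_j$ and $\dot\theta_j$ are $O(\varepsilon^2)$, so $\|\dot{\mathbf e}\|=O(\varepsilon^2/c_0)$. The constants here are absolute. Choose an orthonormal frame consisting of $\mathbf e$ and a parallel frame of $\mathbf e^\perp$. For small $\varepsilon$, the backward variational equation in this frame is

$$\xi'=\big(\operatorname{diag}(\lambda_1,\mathcal B_\perp)+\mathcal E\big)\xi,\qquad \mathcal B_\perp\le\lambda_1-c_0,\qquad \|\mathcal E\|\le c_0/10 .$$

The cone $\|\xi_\perp\|\le\xi_1$ is invariant, and in it $\xi_1$ grows at rate at least $\lambda_1-c_0/5$. By Brouwer's theorem, the inverse monodromy has an eigenvector in this cone. Its eigenvalue has sign $(-1)^{\operatorname{wind}F_s}$.

On the quotient by this solution, identified with $\mathbf e^\perp$, the growth rate is at most $\lambda_1-4c_0/5$. So this eigenvalue exceeds all others in modulus by a factor of at least $e^{c_0\tau/2}$. It is therefore one of the $\zeta_r^{-1}$, and for large $T$ it dominates their sum. ∎

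## 7. Proof of Theorem 1

Fix $\sigma$ small enough for all of the above, and then fix $n>9/\sigma$. Write

$$\prod_{r=1}^{n+2}(\zeta-\zeta_r)=\zeta^{n+2}+e_1\zeta^{n+1}+\dots+e_{n+2}.$$

The coefficients are real. They are continuous on the set where (I)–(III) hold, because the $\zeta_r$ are separated from the other multipliers.

**(IV) We require $e_1=\dots=e_n=0$.** Define $\tilde g$ by

$$\mathcal P_{\tilde g}(z)=z^n+\sum_{r=1}^ne_r\rho^{-r}z^{n-r}.$$

The requirement is $\tilde g=g^*$. By Corollary 11, $\tilde g-g^*=g-g^*+o(1)$. So the sign conditions hold in the variables $g_j$.

**(V) We require $\sum_r\zeta_r^{-1}=0$, that is, $e_{n+1}=0$.** By Lemmas 4 and 12, this sum has opposite signs at $s=0$ and $s=1$.

For small $\lambda$, Lemma 9 now gives a periodic orbit satisfying (I)–(V). For this orbit the $\zeta_r$ are the roots of $\zeta^{n+2}+e_{n+2}$, so they all have the same modulus.

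To estimate that modulus, divide (3) by the product of the other $k-2$ multipliers, each of which is at most $e^{2\sigma T+o(T)}$ in modulus. By Lemma 8, (II), and the bounds $\tau\le4T$ and $\sum m_j\le2$,

$$|e_{n+2}|\ge\exp\big((n\sigma-8)T+o(T)\big)>1 .$$

Thus every multiplier lies outside the closed unit disc. Every $\Gamma_j$ is positive, by Lemma 8 and (II). Lemma 3 therefore applies.

The resulting system has $\kappa\ge1$ and $D\le4\varepsilon^2$. Its attracting orbit has $R\le10\varepsilon^2$, and $h$ changes by $2\pi$ in each period. Taking $10\varepsilon^2<1/K$ completes the proof. ∎

## 8. Proof of Theorem 2

We use the fact that a solution of (1) with bounded phase differences phase-locks ([HLX]; see [HR, Proposition 2.1]).

**(a)** Normalize $\kappa=1$ and $\sum\nu_j=0$, so that $|\nu_j|\le D$. Put $r=R_0/2$. The hypothesis gives $D\le10^{-3}r^{3/2}$. Write $\langle\cdot\rangle$ for the average over $j$, and put

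$$Re^{i\phi}=\langle e^{i\theta_j}\rangle,\qquad Z_2=\langle e^{2i\theta_j}\rangle,\qquad S^2=\langle\sin^2(\theta_j-\phi)\rangle .$$

As long as $R\ge r$, we have $\dot R\ge S(RS-D)$, and $S$ is $3$-Lipschitz. We consider two kinds of time interval.

*Gain intervals.* If $S(t)\ge1/10$, then $S\ge0.07$ on $[t,t+1/100]$. On this interval $R$ is increasing, and it gains at least $4\cdot10^{-5}r$.

*Intervals on which $S\le1/10$.* Here $|Z_2e^{-2i\phi}-1|\le2S\le1/5$. So we can choose $\vartheta=\frac12\arg Z_2$ continuously, with

$$|\vartheta-\phi|<0.11,\qquad |\dot\vartheta|\le\tfrac54(D+RS).$$

When $\theta_j-\vartheta=\pm\pi/2$ modulo $2\pi$,

$$\pm(\dot\theta_j-\dot\vartheta)\le D-0.99R+\tfrac54(D+R/10)<0. \tag{18}$$

Hence $M=\langle\operatorname{sign}\cos(\theta_j-\vartheta)\rangle$ is nondecreasing.

We also have $|R-M|\le2S^2$. Indeed, if $\cos(\theta_j-\phi)$ and $\cos(\theta_j-\vartheta)$ have the same sign, use $1-|\cos|\le\sin^2$. Otherwise $|\cos(\theta_j-\phi)|\le0.11$, and the $j$-th term is at most $1.11\le2\sin^2(\theta_j-\phi)$.

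The function $R$ can decrease only when $S\le D/r$. Comparing the first and last such times shows that the net loss of $R$ over the interval, or any subinterval, is at most

$$4D^2/r^2\le4\cdot10^{-6}r .$$

Now divide the time axis as follows: wait until $S\ge1/10$, run a gain interval, and repeat. Each gain is at least ten times the largest possible preceding loss. So $R$ never falls to $r$. Since $R\le1$, there are only finitely many gain intervals.

After the last one, (18) holds forever. Each $\theta_j-\vartheta$ is then bounded, and the solution phase-locks.

**(b)** We use the volume argument of [HR]. The set of data on $\mathbb T^N$ that do not phase-lock is measurable and invariant. By (a), on this set

$$R\le(3000D/\kappa)^{2/3}<N^{-1/2}.$$

The divergence of (1) is $\kappa(1-NR^2)$, which is bounded below there by a positive constant. An invariant set of finite volume with this property has volume zero.

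**(c)** Apply Section 5.1 with $n=0$, choosing $\lambda$ so that $\mu$ is rational. Schauder's theorem gives a periodic orbit of the core along which $h$ is unbounded. Its masses are rational, so reversing time gives a clustered solution of (1) with $\kappa=1+\mu$ and $D\le9\varepsilon^3$. Starting it near $P$ gives $\varepsilon^2\le R_0\le3\varepsilon^2$. Hence $\kappa R_0^{3/2}\ge D/9$. ∎
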